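# When does Komlós' theorem hold in a Banach lattice?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Troitsky and Xanthos proved a Komlós theorem for Banach lattices whose principal bands carry strictly positive order continuous functionals. We weaken their hypothesis. We then show that the new hypothesis is necessary and sufficient in two classes: separable Banach lattices, and order complete Banach lattices with a Hausdorff Lebesgue topology. The second case rests on a characterization of measure algebras: a Maharam submeasure satisfies Komlós' theorem if and only if it is equivalent to a measure. We also solve the two numbered problems on Komlós properties posed in their paper.

## 1. Known and new results

Let $X$ be a Banach lattice. A net $(x_\alpha)$ *uo-converges* to $x$ if $|x_\alpha-x|\wedge u\to0$ in order for every $u\ge0$. We use the following definitions from [GTX].

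- $X$ has the *pre-Komlós property* if every norm bounded sequence has a subsequence all of whose subsequences have uo-Cauchy Cesàro means.
- $X$ has the *Komlós property* if the subsequence can be chosen so that all these sequences of means uo-converge to one element of $X$.
- $X$ is *sequentially boundedly uo-complete* if every norm bounded uo-Cauchy sequence is uo-convergent.
- $C\subseteq X$ is a *Komlós set* if every sequence in $C$ has a subsequence all of whose subsequences have Cesàro means uo-converging to one element of $C$.

### Previous results

To my knowledge, the most general extension of Komlós' theorem [Ko] to Banach lattices is [GTX, Theorem 5.9]. Its hypothesis is:

> **(G)** Every principal band of $X$ has a strictly positive order continuous functional.

Under (G), $X$ has the pre-Komlós property, and it has the Komlós property if and only if it is sequentially boundedly uo-complete.

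The known negative results concern particular spaces. The space $\ell_\infty(2^{\aleph_0})$ fails the pre-Komlós property [GTX, Example 5.2]. Emelyanov, Erkurşun-Özcan and Gorokhova [EEG] showed that $C(K)$ fails it when $K$ has a nonempty, separable, first countable open subset without isolated points.

Extending a theorem of Lennard, [GTX, Theorem 5.23] shows that convex Komlós sets are bounded when $X$ has the projection property and a norming order continuous dual. Convex Komlós subsets of $X_+$ are always bounded [EEG, Proposition 4].

### New results

The *splitting number* $\mathfrak s$ is the least size of a family of subsets of $\mathbb N$ such that every infinite $A\subseteq\mathbb N$ is split into two infinite parts by some member. The *bounding number* $\mathfrak b$ is the least size of a subset of $\mathbb N^{\mathbb N}$ that no single function eventually dominates. Both are uncountable, and both equal $2^{\aleph_0}$ under Martin's axiom [Bl].

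Call a family $\Phi$ of positive functionals *strictly positive* if for each $x>0$ some $\varphi\in\Phi$ has $\varphi(x)>0$. Our hypothesis is:

> **(H)** Every principal band of $X$ has a strictly positive family of fewer than $\mathfrak s$ order continuous functionals, fewer than $\mathfrak b$ of which fail to be lattice homomorphisms.

Condition (G) is the case of a one-element family.

**Theorem A.** *Let $X$ be a Banach lattice.*

1. *If $X$ satisfies (H), then it has the pre-Komlós property.*
2. *If $X$ is separable, then the pre-Komlós property is equivalent to (H), and to the existence of a strictly positive order continuous functional on $X$.*
3. *If $X$ is order complete and admits a Hausdorff Lebesgue topology, then the pre-Komlós property is equivalent to (H).*
4. *With no further assumption, $X$ has the Komlós property if and only if it has the pre-Komlós property and is sequentially boundedly uo-complete.*

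A *Lebesgue topology* is a locally solid linear topology in which $x_\alpha\downarrow0$ implies $x_\alpha\to0$. Thus part 3 covers, for example, all dual Banach lattices. Part 4 solves [GTX, Problem 5.26].

Condition (H) is strictly weaker than (G) exactly when $\mathfrak s>\aleph_1$, and part 3 shows that this dependence on set theory is unavoidable. The converse of part 1 is false for general Banach lattices (Section 8). All proofs are in ZFC.

In part 3 no order continuous functional is given in advance. The next theorem produces one. A *Maharam submeasure* on a $\sigma$-algebra $\Sigma$ of sets is a monotone subadditive map $\nu:\Sigma\to[0,\infty)$ such that $A_n\downarrow\emptyset$ implies $\nu(A_n)\to0$.

**Theorem B.** *For a Maharam submeasure $\nu$, the following are equivalent.*

- *(a) $\nu$ has the same null sets as some finite measure.*
- *(b) Every uniformly bounded sequence of measurable functions has a subsequence all of whose subsequences have $\nu$-a.e. convergent Cesàro means.*
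- *(c) Every sequence of indicators of measurable sets has a subsequence whose Cesàro means converge in submeasure.*

Talagrand [Ta] constructed a Maharam submeasure that fails (a). By Theorem B, Komlós' theorem fails for his example and for every other such example.

The last theorem solves [GTX, Problem 5.27].

**Theorem C.** *Every convex Komlós set in a Banach lattice is norm bounded.*

## 2. Representation

We use standard vector lattice theory from [AB1, AB2]. The lattice $X$ is an order dense sublattice of its universal completion $C^\infty(Q)$, where $Q$ is compact and extremally disconnected. The order completion of $X$ is the ideal it generates there. Given $e>0$ in $X$, the representation can be chosen so that $e=1_E$ with $E$ clopen.

Write *q.e.* for "outside a meager set". We identify $C^\infty(Q)$ with the real functions on $Q$ having the Baire property, modulo q.e. equality. Every set with the Baire property agrees q.e. with a unique clopen set, and countable suprema are computed pointwise q.e. Therefore [GTX, Corollary 3.12] takes the following form.

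> A sequence in $X$ is uo-Cauchy if and only if it converges q.e. to a finite limit. It uo-converges to $x\in X$ if and only if it converges q.e. to $x$.

Let $B$ be the band generated by $e=1_E$, and let $\varphi\neq0$ be a positive order continuous functional on $B$. It extends order continuously to the order completion of $B$ [AB1, Theorem 1.65]. Hence $\mu_\varphi(U)=\varphi(1_U)$ is a finite measure on the subsets of $E$ with the Baire property, and $\varphi(x)=\int x\,d\mu_\varphi$ for $x\in B$.

By order continuity there is a largest $\mu_\varphi$-null clopen subset of $E$. Its complement in $E$ is the *carrier* $E_\varphi$. On $E_\varphi$, the null sets are exactly the meager sets. Order density of $B$ gives two further facts.

- A family $\Phi$ of such functionals is strictly positive if and only if $\bigcup_{\varphi\in\Phi}E_\varphi$ is dense in $E$.
- The functional $\varphi$ is a lattice homomorphism if and only if $E_\varphi$ is a single point. Indeed, two disjoint nonempty clopen subsets of $E_\varphi$ would support disjoint positive elements of $B$ on both of which $\varphi$ is nonzero.

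## 3. Proof of Theorem A(1)

The following lemma is Komlós' truncation and martingale argument, arranged to separate the two demands it makes on a subsequence.

**Lemma 3.1.** *Let $(f_n)$ be a nonnegative $L_1$-bounded sequence on a probability space. There is a countable family of bounded real sequences with the following property. If they all converge along an infinite set $A\subseteq\mathbb N$, then there is $h:\mathbb N\to\mathbb N$ such that the Cesàro means of $(f_{n_k})$ converge a.e. to a finite limit whenever $n_1<n_2<\cdots$ lie in $A$ and $n_k\ge h(n_{k-1})$ for all large $k$.*

*Proof.* For $r,j\in\mathbb N$, take the sequences, indexed by $n$,
$$\mathbb P(f_n>r),\qquad \mathbb E(f_n\wedge r)^2,\qquad \mathbb E[(f_n\wedge r)(f_j\wedge r)].$$
Suppose they converge along $A$. Call the limits of the first two $q_r$ and $s_r$. Convergence of the third for all $j$ shows that $f_n\wedge r$ converges weakly in $L_2$ along $A$, say to $g_r$.

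Put $M=\sup_n\mathbb Ef_n$. For $t\ge0$ we have $\sum_r1_{\{t>r\}}\le t$ and $\sum_r(t\wedge r)^2/r^2\le3t$. Fatou's lemma gives
$$\sum_rq_r\le M,\qquad\sum_r s_r/r^2\le3M.$$
Also $\|g_r\|_2^2\le s_r$, and $g_r$ increases a.e. to a function $g$ with $\mathbb Eg\le M$.

Let $d_{n,r}=f_n\wedge r-g_r$. Choose increasing finite $\sigma$-algebras, with conditional expectations $\mathbb E_N$, such that $\|d_{n,r}-\mathbb E_Nd_{n,r}\|_2\le2^{-N}$ for $n,r\le N$. Since $\mathbb E_N$ has finite rank, there is $h(N)$ such that
$$\mathbb P(f_n>r)\le q_r+2^{-r},\qquad \mathbb E(f_n\wedge r)^2\le s_r+1,\qquad\|\mathbb E_Nd_{n,r}\|_2\le2^{-N}$$
whenever $n\in A$, $n\ge h(N)$ and $r\le N+1$.

Let $(n_k)$ be as in the statement. For $k\ge2$, put $d_k=d_{n_k,k}$ and $\xi_k=(\mathbb E_{n_k}-\mathbb E_{n_{k-1}})d_k$. Since $k\le n_{k-1}+1\le n_k$, for large $k$ we have
$$\|d_k-\xi_k\|_2\le3\cdot2^{-k},\qquad\|\xi_k\|_2^2\le\|d_k\|_2^2\le4(s_k+1).$$
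Thus $\sum_k\xi_k/k$ is an $L_2$-bounded martingale and converges a.e. By Kronecker's lemma, the Cesàro means of $(\xi_k)$ tend to $0$ a.e. The same holds for $(d_k)$, because $d_k-\xi_k\to0$ a.e.

By Borel–Cantelli, almost surely $f_{n_k}=d_k+g_k$ for all large $k$. So the Cesàro means of $(f_{n_k})$ tend to $g$ a.e. ∎

Now assume (H), and let $(x_n)$ be bounded in $X$. We may assume $e=\sum_n2^{-n}|x_n|\ne0$, and write $e=1_E$. Take a family $\Phi$ of nonzero functionals as in (H) for the band generated by $e$. Positive functionals on a Banach lattice are bounded, so $(x_n)$ is bounded in each $L_1(\mu_\varphi)$.

For each lattice homomorphism $\varphi\in\Phi$, record the bounded sequence $(\varphi(x_n))$. For each other $\varphi\in\Phi$, normalize $\mu_\varphi$ and record the sequences given by Lemma 3.1 for $(x_n^+)$ and $(x_n^-)$. We have recorded fewer than $\mathfrak s$ bounded real sequences. Hence they all converge along one infinite set $A$ [Bl, Theorem 3.2].

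The lemma now gives fewer than $\mathfrak b$ functions. Let $h$ eventually dominate each of them, and choose $a_1<a_2<\cdots$ in $A$ with $a_{i+1}\ge h(a_i)$.

The Cesàro means of any subsequence of $(x_{a_i})$ then converge q.e. on every $E_\varphi$. By the Banach category theorem, they converge q.e. on the union of these open sets. This union is dense in $E$, and all $x_n$ vanish off $E$. So the means are uo-Cauchy. ∎

## 4. Proof of Theorem A(2)

A strictly positive order continuous functional gives (H), and (H) gives the pre-Komlós property. The following proposition closes the circle. It applies in particular to the Cesàro means of every subsequence.

**Proposition 4.1.** *Let $X$ be a separable Banach lattice with no strictly positive order continuous functional. There is an order bounded sequence $(x_j)$ in $X$ with the following property. No sequence of finite convex combinations $s_i=\sum_j\lambda_{ij}x_j$ with $\lim_i\lambda_{ij}=0$ for each $j$ is uo-Cauchy.*

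The sets $S(y)$ below are modelled on Shelah's proof that a Souslin ccc forcing adding an unbounded real adds a Cohen real [Sh]. Step 3 uses the interval argument of Talagrand and Jalali-Naini for meager filters. No forcing is needed.

*Proof.* **Step 1: an array in $X$.** Since $X$ is separable, it has a strictly positive functional $\varphi$. By [AB1, Theorem 1.59], the order continuous component of $\varphi$ is given on $X_+$ by
$$x\mapsto\inf\{\sup\nolimits_\alpha\varphi(v_\alpha):0\le v_\alpha\uparrow x\}.$$
By assumption this vanishes at some $e=1_E>0$.

A norm dense subset of a set has the same upper bounds as the set, so separability lets us replace the nets by sequences. For each $k$, choose $0\le v_{k,n}\uparrow_ne$ with $\varphi(v_{k,n})\le1/k$. Put $u_{k,n}=v_{1,n}\wedge\dots\wedge v_{k,n}$. Then
$$u_{k,n}\uparrow_n e,\qquad u_{k+1,n}\le u_{k,n},\qquad\varphi(u_{k,n})\le1/k.$$
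We regard elements of $[0,e]$ as continuous functions on $E$. Fix numbers $\frac12=a_1<b_1<a_2<b_2<\dots<1$.

**Step 2: the sets $S(y)$.** For $y\in P:=\{y\in X:0<y\le e\}$, put
$$O(y,k,m,n)=\{y>0\}\cap\{u_{k,m}>b_k\}\cap\{u_{k+1,n}<a_{k+2}\},$$
$$S(y)=\{k:\ \exists m\ \forall n\ \ O(y,k,m,n)\ne\emptyset\}.$$
Clearly $y\le y'$ implies $S(y)\subseteq S(y')$. The set $O(y,k,m,n)$ is nonempty exactly when
$$y\wedge(u_{k,m}-b_ke)^+\wedge(a_{k+2}e-u_{k+1,n})^+\ne0.$$
This condition is norm open in $y$, so $S:P\to2^{\mathbb N}$ is Borel.

We claim that each $S(y)$ is infinite. Suppose it contains no $k\ge k_0$. Choose $m_{k_0}$ such that $z=y\wedge(u_{k_0,m_{k_0}}-b_{k_0}e)^+$ is nonzero.

If $k\ge k_0$ and $u_{k,m_k}>b_k$ on $\{z>0\}$, then $k\notin S(y)$ gives $m_{k+1}$ such that $u_{k+1,m_{k+1}}\ge a_{k+2}>b_{k+1}$ on $\{z>0\}$. By induction, $z\le2u_{k,m_k}$ for all $k\ge k_0$. Thus $\varphi(z)=0$, a contradiction.

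**Step 3: there is a partition of $\mathbb N$ into consecutive finite intervals $I_r$ such that each $S(y)$ meets all but finitely many $I_r$.** Let
$$\mathcal F=\{Z\subseteq\mathbb N:S(y)\setminus Z\text{ is finite for some }y\in P\}.$$
This family is analytic, so it has the Baire property. It is closed under supersets and finite changes. By the topological zero–one law [Ke, Theorem 8.47], it is meager or comeager.

We use the following fact [Bl, Theorem 5.2]. For every comeager $\mathcal G\subseteq2^{\mathbb N}$ there are $Z_0\subseteq\mathbb N$ and an interval partition $(I_r)$ such that $\mathcal G$ contains every set that agrees with $Z_0$ on infinitely many $I_r$.

Suppose $\mathcal F$ is comeager. By this fact and closure under supersets, it contains every union of infinitely many $I_r$. An uncountable almost disjoint family of such unions gives uncountably many $y\in P$ whose sets $S(y)$ have pairwise finite intersections. These $y$ are pairwise disjoint, since otherwise $S(y)\cap S(y')$ would contain the infinite set $S(y\wedge y')$. This is impossible: the numbers $\varphi(y)$ are positive and their finite sums are at most $\varphi(e)$.

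So the fact applies to the complement of $\mathcal F$. If $Z$ misses infinitely many of the resulting intervals, then $Z\cup Z_0\notin\mathcal F$, and hence $Z\notin\mathcal F$. Since $S(y)\in\mathcal F$, Step 3 follows.

**Step 4: the sequence.** Let $Z$ be the union of the $I_r$ with $r\equiv0,1\pmod4$. Define
$$w_{l,j}=\frac{(u_{l,j}-a_le)^+}{b_l-a_l}\wedge e,\qquad x_j=\sum_{l\in Z,\ l\le j}(w_{l,j}-w_{l+1,j}).$$
Wherever $w_{l+1,j}>0$ we have $w_{l,j}=1$. Thus $w_{l,j}$ decreases in $l$, and $0\le x_j\le e$.

Fix $y\in P$ and $\varepsilon\in\{0,1\}$. By Step 3 there is $k\in S(y)$ with $1_Z(k)=1_Z(k+1)=\varepsilon$. Let $m$ witness $k\in S(y)$, and put $m'=\max(m,k+1)$. On $O(y,k,m,n)$, for $m'\le j\le n$, we have $w_{l,j}=1$ if $l\le k$ and $w_{l,j}=0$ if $l\ge k+2$. Hence
$$x_j=\varepsilon\quad\text{on the nonempty set }O(y,k,m,n),\quad\text{for }m'\le j\le n.$$

Let $(s_i)$ be as in the statement, and fix $N$. Choose $i\ge N$ with $\sum_{j<m'}\lambda_{ij}<\frac14$, and then choose $n\ge m'$ beyond the support of $(\lambda_{ij})_j$. It follows that $|s_i-\varepsilon|<\frac14$ somewhere in $\{y>0\}$.

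Every nonempty open subset of $E$ contains a set $\{y>0\}$ with $y\in P$. So each open set $\bigcup_{i\ge N}\{|s_i-\varepsilon|<\frac14\}$ is dense in $E$. Intersecting over $N$ and $\varepsilon$ gives a comeager subset of $E$ on which $(s_i)$ diverges. ∎

## 5. Proof of Theorem B

Komlós' theorem gives (a)⇒(b). Continuity of $\nu$ shows that a.e. convergence implies convergence in submeasure, which gives (b)⇒(c).

Assume (c), and normalize so that $\nu\le1$. Continuity also makes $\nu$ countably subadditive. Convergence in submeasure is given by
$$\|f\|=\inf\{t>0:\nu(|f|>t)\le t\}.$$
This functional is subadditive and monotone in $|f|$. It satisfies $\|f\|\le\sup|f|$ and $\|1_A\|=\nu(A)$. In this section we identify sets with their indicators.

For a uniformly bounded sequence $(f_n)$ and a finite set $I$ of indices, put $f_I=|I|^{-1}\sum_{n\in I}f_n$. Write
$$f_n\Rightarrow f\quad\text{if}\quad\lim_{m\to\infty}\ \sup_{|I|=m}\|f_I-f\|=0.$$
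This convergence passes to subsequences and is unaffected by finitely many terms. It respects linear combinations and a.e. inequalities.

Call a sequence of sets *negligible* if $F_n\Rightarrow0$. Termwise subsets and termwise finite unions of negligible sequences are negligible. The main point will be that negligible sequences satisfy $\nu(F_n)\to0$.

We use the following observation twice.

> $(*)$ If $g_i\ge0$ and $\sum_ig_i\le1$ a.e., then $g_i\to0$ a.e., and so $\|g_i\|\to0$.

The first lemma is the Ramsey argument of Erdős and Magidor [EM].

**Lemma 5.1.** *Every sequence of sets has a $\Rightarrow$-convergent subsequence. Countably many sequences have a common index set along which they all $\Rightarrow$-converge.*

*Proof.* Given $(F_n)$, the infinite sets $A$ along which the Cesàro means are $\|\cdot\|$-Cauchy form a Borel family. By the Galvin–Prikry theorem [Ke, Theorem 19.11], some infinite $A$ has either all or none of its infinite subsets in this family. By (c), the first alternative holds. Shrinking $A$, we may assume that the means along $A$ converge to some $f$.

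Suppose $F_n\not\Rightarrow f$ along $A$. Then for some $\delta>0$ there are arbitrarily large finite $I\subseteq A$ with $\|F_I-f\|>4\delta$. There are also arbitrarily large $I$ with $\|F_I-f\|<\delta$, namely initial segments of $A$.

For a fixed nonempty finite $J\subseteq A$, put $J'=J\cup\{n\in I:n>\max J\}$. Then $\sup|F_{J'}-F_I|<\delta$ once $|I|$ is large. Extend repeatedly in this way, alternating the two kinds of $I$. The result is an infinite subset of $A$ whose means are infinitely often within $2\delta$ of $f$ and infinitely often farther than $3\delta$. This is a contradiction.

The second assertion follows by diagonalization. ∎

**Lemma 5.2.** *Suppose that for each $n$ the sets $H_n^1,H_n^2,\dots$ are disjoint, and let $m_r\to\infty$. There is no $\delta>0$ such that $\|H_I^r\|\ge\delta$ for all $r$ and all $I$ with $|I|=m_r$.*

*Proof.* Suppose there is. Partition $\mathbb N$ into infinite sets $Z_1,Z_2,\dots$, and put $W_n^i=\bigcup_{r\in Z_i}H_n^r$. Along a common subsequence, $W_n^i\Rightarrow g_i$ for all $i$, and $\sum_ig_i\le1$ a.e.

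If $r\in Z_i$ and $|I|=m_r$, then $\|W_I^i\|\ge\delta$. Hence $\|g_i\|\ge\delta$ for every $i$, contradicting $(*)$. ∎

**Lemma 5.3.** *Let $\eta>0$.*

1. *There is $\theta>0$ such that, if $G_n\Rightarrow g$ and $\nu(G_n)\le\theta$ for all $n$, then $\|g\|\le\eta$.*
2. *There is $m$ such that every negligible sequence $(F_n)$ has an $m$-element index set $I$ with $\|F_I\|<\eta$.*

*Proof.* (1) Suppose not. Recursively choose $\theta_r>0$, a sequence $(G_n^r)_n$ and an integer $m_r\ge r$ such that

- $m_s\theta_r\le2^{-r}\eta$ for all $s<r$;
- $\nu(G_n^r)\le\theta_r$ for all $n$;
- $\|G_I^r\|>\eta$ whenever $|I|=m_r$.

Put $H_n^r=G_n^r\setminus\bigcup_{s>r}G_n^s$. If $|I|=m_r$, then $H_I^r=G_I^r$ outside a set of submeasure at most $m_r\sum_{s>r}\theta_s\le\eta/2$. Thus $\|H_I^r\|\ge\eta/2$, contradicting Lemma 5.2.

(2) Suppose not. Having chosen negligible sequences $(F_n^s)_n$ for $s<r$, put $U_n^r=\bigcup_{s<r}F_n^s$. This sequence is negligible, so there is $m_r\ge r$ with $\|U_I^r\|\le\eta/2$ whenever $|I|=m_r$.

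Next choose a negligible sequence $(F_n^r)_n$ with $\|F_I^r\|\ge\eta$ whenever $|I|=m_r$. The sets $H_n^r=F_n^r\setminus U_n^r$ contradict Lemma 5.2, with $\delta=\eta/2$. ∎

**Lemma 5.4.** *Let $\mathcal P$ be a nonempty preordered set in which every decreasing sequence has a lower bound. Let $g(p)$, for $p\in\mathcal P$, be measurable $[0,1]$-valued functions with $g(q)\le g(p)$ a.e. whenever $q\le p$. Then there is $p$ such that $g(q)=g(p)$ a.e. for all $q\le p$.*

*Proof.* Put $\delta(p)=\sup_{q\le p}\|g(p)-g(q)\|$. Choose $p_1\ge p_2\ge\cdots$ with $\|g(p_s)-g(p_{s+1})\|\ge\delta(p_s)/2$. The functions $g(p_s)$ converge a.e., so $\delta(p_s)\to0$. Any lower bound $p$ satisfies $\delta(p)\le\delta(p_s)$ for all $s$. ∎

**Lemma 5.5.** *Suppose $(F_n^k)_n$ is negligible for each $k$. Then there are strictly increasing sequences $(k_i)$ and $(n_i)$ such that $(F_{n_i}^{k_i})_i$ is negligible.*

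*Proof.* Taking finite unions, we may assume that $F_n^k$ increases with $k$.

Let $\mathcal P$ consist of the pairs $(A,\kappa)$ where $A\subseteq\mathbb N$ is infinite, $\kappa:A\to\mathbb N$ tends to infinity, and $(F_n^{\kappa(n)})_{n\in A}$ has a $\Rightarrow$-limit $g(A,\kappa)$. This set is nonempty by Lemma 5.1. Write $(A',\kappa')\le(A,\kappa)$ if all but finitely many $n\in A'$ satisfy $n\in A$ and $\kappa'(n)\le\kappa(n)$. Then $g$ is monotone.

Given a decreasing sequence $(A_s,\kappa_s)$, choose $n_1<n_2<\cdots$ with $n_s\in A_t$ and $\kappa_t(n_s)\ge s$ for all $t\le s$. Put $\kappa(n_s)=s$ and pass to a subsequence by Lemma 5.1. This gives a lower bound.

By Lemma 5.4 there is $(A,\kappa)$ such that all pairs below it have the same limit $g$. It suffices to show that $g=0$ a.e., since we can then thin $A$ to make $\kappa$ strictly increasing.

Fix $\eta>0$. Take $\theta\le\eta$ from Lemma 5.3(1). Take $m$ from Lemma 5.3(2), applied with $\theta$ in place of $\eta$. Using tails of $(F_n^i)_{n\in A}$, choose $m$-element sets
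$$I_i=\{n_{i,1},\dots,n_{i,m}\}\subseteq A,\qquad\max I_i<\min I_{i+1},\qquad\|F^i_{I_i}\|<\theta.$$
The sets $G_i=\{F^i_{I_i}>\theta\}$ satisfy $\nu(G_i)\le\theta$. Along a subsequence of the indices $i$, we have $G_i\Rightarrow\gamma$ and $F^i_{n_{i,l}}\Rightarrow g_l$ for each $l\le m$. By the choice of $\theta$, $\|\gamma\|\le\eta$.

For fixed $l$, replace the superscript $i$ by $\min(i,\kappa(n_{i,l}))$. This makes the sets smaller and, along a further subsequence, defines a pair below $(A,\kappa)$. Hence $g\le g_l$ a.e. Passing to the limit in $F^i_{I_i}\le\theta+1_{G_i}$ gives
$$g\le\frac1m\sum_{l=1}^mg_l\le\theta+\gamma\quad\text{a.e.}$$
So $\|g\|\le2\eta$, and $\eta$ was arbitrary. ∎

**Lemma 5.6.** *If $(E_n)$ is negligible, then $\nu(E_n)\to0$.*

*Proof.* Otherwise we may assume $\nu(E_n)\ge\varepsilon>0$ for all $n$. Apply Lemma 5.4 to the map $A\mapsto\limsup_{n\in A}E_n$, with the infinite subsets of $\mathbb N$ ordered by almost inclusion. After passing to a subsequence, there is a set $D$ that is a.e. equal to the limsup of every subsequence of $(E_n)$. Continuity gives $\nu(D)\ge\varepsilon$.

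For $\delta>0$, call a set $R$ *$\delta$-coverable* if some negligible sequence $(F_n)$ satisfies $\nu(R\setminus F_n)\le\delta$ for all $n$.

*Claim: if $R\setminus E_p$ is $\delta$-coverable for infinitely many $p$, then $R$ is $\delta$-coverable.* List these indices as $p_1<p_2<\cdots$, and let $(F_n^k)_n$ be a witness for $R\setminus E_{p_k}$. Take $(k_i)$ and $(n_i)$ from Lemma 5.5. The sequence $E_{p_{k_i}}\cup F_{n_i}^{k_i}$ is negligible and is a witness for $R$. This proves the claim.

Suppose $D$ is not $\delta$-coverable. By the claim, we can choose $p_1<p_2<\cdots$ such that no set $D\setminus(E_{p_1}\cup\dots\cup E_{p_r})$ is $\delta$-coverable. Each of these sets has submeasure greater than $\delta$, since otherwise $F_n=\emptyset$ would be a witness. But they decrease to a null set, by the choice of $D$. This is a contradiction.

Thus $D$ is $(1/k)$-coverable for every $k$. Lemma 5.5 gives a negligible sequence $(F_i)$ with $\nu(D\setminus F_i)\to0$. Pass to a subsequence with $\sum_i\nu(D\setminus F_i)\le\varepsilon/2$. Then $\nu(\bigcap_iF_i)\ge\varepsilon/2$, so $\|F_I\|\ge\varepsilon/2$ for every $I$. This contradicts negligibility. ∎

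*Proof of (c)⇒(a).* We show that $\nu$ is *uniformly exhaustive*: for each $\varepsilon>0$ there is a finite bound on the number of disjoint sets of submeasure at least $\varepsilon$.

Suppose this fails for some $\varepsilon$. For each $n$, choose disjoint sets $A_{n,t}$, $t\in\{0,1\}^n$, with $\nu(A_{n,t})\ge\varepsilon$. For a binary word $s$, let $A_{n,s}$ be the union of those $A_{n,t}$ for which $t$ extends $s$. Along a common subsequence, $A_{n,s}\Rightarrow g_s$ for every $s$.

For $z\in\{0,1\}^{\mathbb N}$, the functions $g_{z|k}$ decrease a.e. to a function $g_z$. For distinct $z_1,z_2,\dots$ we have $\sum_ig_{z_i}\le1$ a.e. By $(*)$, for each $\delta>0$ only finitely many $z$ have $\|g_z\|\ge\delta$. So $g_z=0$ a.e. for some $z$.

Put $E_n=A_{n,z|n}$. For $n\ge k$ we have $E_n\subseteq A_{n,z|k}$. Hence, along our subsequence,
$$\limsup_{m\to\infty}\sup_{|I|=m}\|E_I\|\le\|g_{z|k}\|\quad\text{for every }k.$$
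The right side tends to $0$. So $(E_n)$ is negligible along this subsequence, contradicting Lemma 5.6.

By the Kalton–Roberts theorem [KR], a uniformly exhaustive submeasure is equivalent to a finite, finitely additive measure $\mu$. That is, $\nu(A_n)\to0$ if and only if $\mu(A_n)\to0$. Continuity of $\nu$ makes $\mu$ countably additive, and (a) follows. ∎

## 6. Proof of Theorem A(3)

By part 1, only necessity remains. Let $X$ be order complete, with a Hausdorff Lebesgue topology and the pre-Komlós property. Fix $e=1_E>0$, and let $B$ be the band it generates. Since $X$ is an ideal of $C^\infty(Q)$, it contains the indicator of every subset of $E$ with the Baire property.

**Step 1: every nonempty clopen $U\subseteq E$ contains a carrier.** A locally solid topology is generated by Riesz pseudonorms [AB2, Chapter 2]. So there is a continuous Riesz pseudonorm $\rho$ with $\rho(1_U)>0$. Then $\nu(V)=\rho(1_V)$ is a Maharam submeasure on the subsets of $U$ with the Baire property.

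By the Lebesgue property, there is a largest $\nu$-null clopen subset of $U$. Its complement $U_0$ in $U$ is nonempty, and on $U_0$ the $\nu$-null sets are exactly the meager sets.

The pre-Komlós property gives condition (c) of Theorem B. Hence $U_0$ carries a finite measure $\mu$ whose null sets are the meager sets. The band $1_{U_0}X$ is therefore a Banach lattice that is an ideal of $L_0(\mu)$. Every such lattice has a strictly positive order continuous functional [GTX, Proposition 5.19]. Composing it with the band projection gives a functional on $B$ with carrier $U_0$.

Take a maximal family $\Phi$ of nonzero positive order continuous functionals on $B$ with disjoint carriers, where each carrier is either a singleton or has no isolated points. Evaluation at an isolated point is order continuous. Together with Step 1, this shows that the carriers have dense union in $E$. So $\Phi$ is strictly positive.

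**Step 2: $|\Phi|<\mathfrak s$.** Otherwise there is a splitting family $(S_\varphi)_{\varphi\in\Phi}$. Let $x_n$ be the indicator of $\bigcup\{E_\varphi:n\in S_\varphi\}$.

Any infinite $A$ is split by some $S_\varphi$. On $E_\varphi$, the sequence $(x_n)_{n\in A}$ then has infinitely many terms equal to $0$ and infinitely many equal to $1$. Some further subsequence has divergent Cesàro means on $E_\varphi$. This contradicts the pre-Komlós property.

**Step 3: the set $\Psi$ of those $\varphi\in\Phi$ that are not lattice homomorphisms has size less than $\mathfrak b$.** Otherwise, take an unbounded family $(a_\varphi)_{\varphi\in\Psi}$ of strictly increasing sequences of positive integers.

For $\varphi\in\Psi$, the normalized measure $\mu_\varphi$ is atomless. So $E_\varphi$ contains independent clopen sets $R_{\varphi,1},R_{\varphi,2},\dots$ of probability $\frac12$. Let $x_n$ be the indicator of
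$$\bigcup\{R_{\varphi,i}:\varphi\in\Psi,\ a_\varphi(i)\le n<a_\varphi(i+1)\}.$$

Given an infinite $A$, choose an increasing $h$ with $|A\cap[N,h(N))|\ge3N$ for all $N$. Some $\varphi\in\Psi$ satisfies $a_\varphi(i+1)\ge h(a_\varphi(i))$ for infinitely many $i$. Indeed, otherwise every $a_\varphi$ would be eventually dominated by $i\mapsto h^{\circ i}(i)$, where $h^{\circ i}$ is the $i$-th iterate.

For these $i$, the mean of $x_n$ over $A\cap[1,a_\varphi(i+1))$ is within $\frac14$ of $1_{R_{\varphi,i}}$ on $E_\varphi$. By independence, almost every point of $E_\varphi$ lies in infinitely many of these sets and outside infinitely many of them. So the Cesàro means along $A$ diverge q.e. on $E_\varphi$. This again contradicts the pre-Komlós property.

Thus (H) holds. ∎

## 7. Proofs of Theorems A(4) and C

*Proof of Theorem A(4).* The Komlós property clearly implies the pre-Komlós property. It implies sequential bounded uo-completeness by [GTX, Proposition 5.8].

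For the converse, let $(x_n)$ be a bounded sequence all of whose subsequences have q.e. convergent Cesàro means. By the completeness assumption, the limits belong to $X$. We show that the limit $y_A$ along an infinite set $A$ equals $y_{\mathbb N}$.

Choose $N_1<N_2<\cdots$ with $|A\cap[1,N_{r+1}]|\ge rN_r^2$. Put $D_r=A$ for odd $r$ and $D_r=\mathbb N$ for even $r$. Let
$$J=\bigcup_r\bigl(D_r\cap(N_r,N_{r+1}]\bigr).$$
Consider a point $\omega$ where all $x_n$ are finite and the means along $\mathbb N$, $A$ and $J$ converge to $y_{\mathbb N}(\omega)$, $y_A(\omega)$ and $y_J(\omega)$ in $\mathbb R$. Convergence along $\mathbb N$ gives $x_n(\omega)/n\to0$. Hence $\sum_{n\le N}|x_n(\omega)|=O(N^2)$.

The sets $J\cap[1,N_{r+1}]$ and $D_r\cap[1,N_{r+1}]$ differ only within $[1,N_r]$. So their sizes differ by at most $N_r$, and the corresponding sums differ by $O(N_r^2)$. The second set has at least $rN_r^2$ elements. Hence the difference of the two means tends to $0$. Taking odd and even $r$ gives $y_A(\omega)=y_J(\omega)=y_{\mathbb N}(\omega)$. ∎

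*Proof of Theorem C.* Suppose $C$ is an unbounded convex Komlós set. After a translation, $0\in C$. Choose $x_n\in C$ with $\|x_n\|\ge4^n$. Passing to a subsequence preserves this inequality, so we may assume that the Cesàro means converge q.e. Then $x_n/n\to0$ q.e., and $w=\sum_n2^{-n}|x_n|$ is finite q.e.

Define a linear map by the pointwise sum
$$T:\ell_\infty\to C^\infty(Q),\qquad T\lambda=\sum_n2^{-n}\lambda_nx_n.$$
If $0\le\lambda\le1$, the partial sums lie in $C$. Some subsequence of them has Cesàro means converging q.e. to an element of $C$, and that element must be $T\lambda$. By linearity, $T$ maps $\ell_\infty$ into $X$.

The map $T:\ell_\infty\to X$ has closed graph. Indeed, suppose $\lambda^j\to0$ and $T\lambda^j\to y$ in norm. A subsequence of $(T\lambda^j)$ converges to $y$ in order, hence q.e. But $|T\lambda^j|\le\|\lambda^j\|_\infty w\to0$ q.e., so $y=0$.

Thus $T$ is bounded, and $4^n\le\|x_n\|\le2^n\|T\|$ for all $n$. This is impossible. ∎

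## 8. Examples

**Example 8.1.** *The space $\ell_\infty(\kappa)$ has the Komlós property if and only if $\kappa<\mathfrak s$. The $\ell_\infty$-sum of $\kappa$ copies of $L_1[0,1]$ has it if and only if $\kappa<\min(\mathfrak b,\mathfrak s)$.*

Both spaces are order complete, have weak units, and are sequentially boundedly uo-complete (by Fatou's lemma in the second case). The coordinate functionals, or the coordinate integrals, form a strictly positive order continuous family of size $\kappa$. The seminorms $x\mapsto\varphi(|x|)$ from this family give a Hausdorff Lebesgue topology.

A positive functional is nonzero on only countably many members of an order bounded disjoint family. So for uncountable $\kappa$, no smaller family is strictly positive. The second space is atomless, so it has no nonzero real-valued order continuous lattice homomorphism. Now apply Theorem A(3) and (4).

In particular, if $\mathfrak s>\aleph_1$, then $\ell_\infty(\aleph_1)$ satisfies (H) but not (G). If $\mathfrak s=\aleph_1$, the families in (H) are countable, and a weighted sum gives (G).

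**Example 8.2.** *There is a space $C(K)$ of density $\aleph_1$ with the pre-Komlós property and no nonzero order continuous functional.* So separability cannot be dropped from Theorem A(2).

Let $K$ be the set of sequences of countable ordinals of length at most $\omega$. For a finite sequence $t$, let $V_t$ be the set of its extensions in $K$. The sets $V_t$ and their complements generate a compact Hausdorff topology in which every nonempty open set contains some $V_t$. By Stone–Weierstrass, the indicators $1_{V_t}$ span a dense subspace of $C(K)$.

For $\alpha<\omega_1$, the family
$$\mathcal V_\alpha=\{V_{s^\frown\beta}:s\in\alpha^{<\omega},\ \alpha\le\beta<\omega_1\}$$
is disjoint and has dense union. Hence its indicators have supremum $1$ in $C(K)$.

Any bounded sequence in $C(K)$ lies in the closed span of $\{1_{V_t}:t\in\alpha^{<\omega}\}$ for some $\alpha<\omega_1$. Each term is constant on each $V_{s^\frown\beta}\in\mathcal V_\alpha$, with a value depending only on $s$. There are countably many $s$, so a diagonal subsequence converges on every member of $\mathcal V_\alpha$. The corresponding clopen subsets of $Q$ have dense union, so this subsequence converges q.e. This proves the pre-Komlós property.

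Finally, let $\varphi\ge0$ be order continuous. Sets $V_t$ with $t$ of a fixed length are disjoint, so $\varphi(1_{V_t})>0$ for only countably many $t$. For large $\alpha$, therefore, $\varphi$ vanishes on all indicators from $\mathcal V_\alpha$. Order continuity gives $\varphi(1)=0$, and so $\varphi=0$.

## References

- **[AB1]** C. D. Aliprantis and O. Burkinshaw, *Positive Operators*, Springer, 2006.
- **[AB2]** C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., AMS, 2003.
- **[Bl]** A. Blass, Combinatorial cardinal characteristics of the continuum, in *Handbook of Set Theory*, Springer, 2010, 395–489.
- **[EEG]** E. Y. Emelyanov, N. Erkurşun-Özcan and S. G. Gorokhova, Komlós properties in Banach lattices, arXiv:1710.02580.
- **[EM]** P. Erdős and M. Magidor, A note on regular methods of summability and the Banach–Saks property, *Proc. Amer. Math. Soc.* 59 (1976), 232–234.
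- **[GTX]** N. Gao, V. G. Troitsky and F. Xanthos, Uo-convergence and its applications to Cesàro means in Banach lattices, *Israel J. Math.* 220 (2017), 649–689; arXiv:1509.07914.
- **[KR]** N. J. Kalton and J. W. Roberts, Uniformly exhaustive submeasures and nearly additive set functions, *Trans. Amer. Math. Soc.* 278 (1983), 803–816.
- **[Ke]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[Ko]** J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 217–229.
- **[Sh]** S. Shelah, How special are Cohen and random forcings, *Israel J. Math.* 88 (1994), 159–174; arXiv:math/9303208.
- **[Ta]** M. Talagrand, Maharam's problem, *Ann. of Math.* 168 (2008), 981–1009; arXiv:math/0601689.
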